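\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}

\title{\bf On Ricci-flat directions of normal biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, by the second variation formula, of Schwachh\"ofer's
theorem that a closed normal biquotient has positive Ricci curvature whenever its
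fundamental group is finite.
\end{abstract}

\section{Introduction}

Quotients of compact Lie groups are a principal source of closed manifolds of
nonnegative sectional curvature. A biinvariant metric on $G$ descends to every
biquotient $G \dq H$, and the resulting {\em normal} metric is nonnegatively curved
because Riemannian submersions do not decrease sectional curvature. No such
principle holds for the Ricci curvature, whose positivity can be lost in passing to
the base (\cite{PW}). One therefore has to decide by other means whether a normal
metric has positive Ricci curvature when the Bonnet--Myers theorem permits it.

For homogeneous spaces the answer is affirmative (\cite{Na}). For biquotients,
Schwachh\"ofer and Tuschmann obtained positivity on an open dense set (\cite{ST}),
and Schwachh\"ofer then proved it at every point (\cite{S}). This note gives a new
proof of his result.

\bigskip

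\noindent {\bf Main Theorem} {\em Let $G$ be a compact Lie group and let
$M = G \dq H$ be a biquotient with $\pi_1(M)$ finite. Then every normal metric on
$M$ has positive Ricci curvature.}

\bigskip

The difficulty is to show that a horizontal vector $v$ which commutes with all
horizontal vectors at one point lies in the center of the Lie algebra. In \cite{S},
which contains the only earlier proof known to us, this is done by passing to a
minimal counterexample, reducing to an irreducible symmetric space, and analyzing
representations of the subalgebra generated by the horizontal space.

We follow the geodesic $\exp(tv)$ instead. The vertical spaces are parallel along
it. If $v$ were not central, some parallel vertical field would span planes of
constant positive curvature with the geodesic, and a long segment could be
shortened by moving each of its points within its own fiber. But a horizontal curve
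is shortest among all curves with the same projection.

The ingredients are known, and our contribution is to notice that together they
prove the theorem. The persistence of horizontality in
(\ref{eq:persist}) below is used in \cite{ST} and \cite{S}, and in Wilking's proof
that flat planes of a normal biquotient exponentiate to flats (\cite{W}; see also
\cite{T}). Proposition~\ref{prop:central} is the easy step, and its topological
conclusion is contained in \cite[Theorem 2.1]{ST}. Lemma~\ref{lem:vertical} is a
special case of O'Neill's comparison of index forms (\cite{ON2}), and we apply it to
the test fields of the Bonnet--Myers argument. Other restrictions on submersions
have been derived from long horizontal geodesics in \cite{PW} and \cite{GG}. None of
these results is assumed: the proof of the Main Theorem uses only the second
variation formula and the textbook facts recalled in the next section.

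\section{Normal metrics and their horizontal spaces} \label{sec:normal}

Let $G$ be a compact Lie group with a biinvariant metric $Q$. We identify each
tangent space of $G$ with the Lie algebra $\g$ by left translation, and write
$\z(\g)$ for the center of $\g$. A closed subgroup $H \subset G \times G$, with Lie
algebra $\h$, acts isometrically on $G$ by $(h_1,h_2) \cdot g = h_1 g h_2^{-1}$.

\begin{df}
If this action is free, the orbit space $M = G \dq H$ is called a biquotient. Its
normal metric is the one which makes the projection $p: (G,Q) \to M$ a Riemannian
submersion.
\end{df}

Left translation by $a^{-1}$ is an isometry which carries the orbits of $H$ to those
of $(a^{-1},e)H(a,e)$. Hence any given point $p(a) \in M$ may be assumed to be
$p(e)$. Replacing $G$ and $H$ by their identity components then replaces the
component of $M$ through $p(e)$ by a finite Riemannian cover. So it suffices to
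prove the Main Theorem for connected $G$, and we assume from now on that $G$ is
connected.

The infinitesimal action at $g \in G$ is
\[
\rho_g: \h \longrightarrow \g, \qquad \rho_g(X_1,X_2) = \Ad_{g^{-1}} X_1 - X_2.
\]
As the action is free, $\rho_g$ is an isomorphism onto the vertical space
$\cV_g := \ker dp_g$. In particular, all horizontal spaces $\cH_g := \cV_g^\perp$
have the same dimension. If $\Ad_g w = w$, then $Q(w, \rho_g X) = Q(w, \rho_e X)$ for
all $X \in \h$, so that
\begin{equation} \label{eq:persist}
w \in \cH_g \iff w \in \cH_e \qquad \mbox{whenever } \Ad_g w = w.
\end{equation}

The one-parameter subgroups of $G$ are geodesics, and for left invariant fields
$v, x$ the connection and the curvature tensor of $G$ satisfy (\cite[\S\S 20--21]{M})
\begin{equation} \label{eq:group}
\nabla_v x = \tfrac12 [v,x], \qquad Q(R(x,v)v,x) = \tfrac14 \|[v,x]\|^2, \qquad
\nabla R = 0.
\end{equation}
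For horizontal lifts $v, w$ of vector fields on $M$, the field $dp(\nabla_w v)$ is the
corresponding covariant derivative on $M$. Moreover, the curvature of a plane in $M$
is at least that of its horizontal lift (\cite{ON1}). Thus, if $v \in \cH_e$ and
$(w_i)$ is an orthonormal basis of $\cH_e$, then
\begin{equation} \label{eq:ricci}
\Ric^M(dp(v), dp(v)) \ \geq\ \tfrac14 \sum_i \|[v,w_i]\|^2.
\end{equation}

\section{Biquotients with a central horizontal vector} \label{sec:central}

We first explain how the fundamental group enters. Let $\cF := \z(\g) \cap \cH_e$.
Since $G$ is connected, every $\Ad_g$ fixes $\z(\g)$ pointwise, and
(\ref{eq:persist}) shows that $\cF = \z(\g) \cap \cH_g$ for all $g \in G$.

\begin{prop} \label{prop:central}
Each $v \in \cF$ induces a parallel vector field of length $\|v\|$ on $M$. If
$\pi_1(M)$ is finite, then $\cF = 0$.
\end{prop}

\begin{proof}
The left invariant field $v$ is everywhere horizontal, and it is parallel by
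(\ref{eq:group}). It is also right invariant, hence $H$-invariant. So it is the
horizontal lift of a parallel field on $M$. The dual $1$-form of this field is
closed, and therefore lifts to an exact form $df$ on the universal cover. If
$\pi_1(M)$ is finite, this cover is compact, so $f$ has a critical point and $v = 0$.
\end{proof}

\section{Ricci-flat directions are central} \label{sec:flat}

A horizontal geodesic cannot be shortened by moving its points along the fibers. The
infinitesimal form of this remark is the following.

\begin{lem} \label{lem:vertical}
Let $\gamma: [0,l] \to G$ be a horizontal geodesic, and let $Y$ be a smooth vertical
vector field along $\gamma$ which vanishes at both ends. Then
\[
\int_0^l \Bigl( \|\nabla_{\dot\gamma} Y\|^2 -
Q(R(Y,\dot\gamma)\dot\gamma, Y) \Bigr)\, dt \ \geq\ 0.
\]
\end{lem}

\begin{proof}
The curve $X(t) := \rho_{\gamma(t)}^{-1} Y(t)$ in $\h$ is smooth and vanishes at both
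ends. Hence $\gamma_s(t) := \exp(sX(t)) \cdot \gamma(t)$ is a variation of $\gamma$
with fixed endpoints and variation field $Y$. Since
$p \circ \gamma_s = p \circ \gamma$ and $\gamma$ is horizontal,
\[
\|\dot\gamma_s\| \ \geq\ \|dp(\dot\gamma_s)\| \ =\ \|dp(\dot\gamma)\| \ =\
\|\dot\gamma\|.
\]
So the energy $\frac12 \int_0^l \|\dot\gamma_s\|^2\, dt$ has a minimum at $s = 0$. By
the second variation formula (\cite[\S 13]{M}), its second derivative there is the
integral in the statement.
\end{proof}

We can now prove the key statement, which corresponds to \cite[Theorem 4.14]{S}.

\begin{thm} \label{thm:central}
If $v \in \cH_e$ and $[v, \cH_e] = 0$, then $v \in \z(\g)$.
\end{thm}

\begin{proof}
Let $\gamma(t) := \exp(tv)$. Each $w \in \cH_e$ is fixed by $\Ad_{\gamma(t)}$, so
(\ref{eq:persist}) and equality of dimensions give $\cH_{\gamma(t)} = \cH_e$ for all
$t \in \R$. In particular, the geodesic $\gamma$ is horizontal. Since
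$\nabla_v w = \frac12 [v,w] = 0$ for $w \in \cH_e$, parallel transport along $\gamma$
preserves the horizontal spaces, and hence also the vertical ones.

Let $x \in \cV_e$, and let $E$ be the parallel field along $\gamma$ with $E(0) = x$.
Then $E$ is vertical, and by (\ref{eq:group}) the function
$Q(R(E,\dot\gamma)\dot\gamma,E)$ has the constant value $\frac14 \|[v,x]\|^2$. For
$\eps > 0$, we apply Lemma~\ref{lem:vertical} to $Y(t) := \sin(\eps t) E(t)$ on
$[0, \pi/\eps]$ and obtain
\[
\frac{\pi}{2\eps} \Bigl( \eps^2 \|x\|^2 - \tfrac14 \|[v,x]\|^2 \Bigr) \ \geq\ 0.
\]
Thus $\|[v,x]\| \leq 2 \eps \|x\|$ for every $\eps > 0$, that is, $[v,x] = 0$. So $v$
commutes with $\cV_e \oplus \cH_e = \g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
It suffices to consider the point $p(e)$. Let $v \in \cH_e$ satisfy
$\Ric^M(dp(v),dp(v)) \leq 0$. Then $[v,\cH_e] = 0$ by (\ref{eq:ricci}), so $v \in \cF$
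by Theorem~\ref{thm:central}, and $v = 0$ by Proposition~\ref{prop:central}.
\end{proof}

The same argument describes the Ricci curvature when $\pi_1(M)$ is arbitrary.

\begin{cor} \label{cor:split}
Let $M = G \dq H$ carry a normal metric, and let $k := \dim \cF$. The kernel of
$\Ric^M$ at $p(g)$ is $dp_g(\cF)$, and the universal cover of $M$ is isometric to
$M' \times \R^k$, where $M'$ is closed and has positive Ricci curvature.
\end{cor}

\begin{proof}
After translating $g$ to $e$, we see from (\ref{eq:ricci}) and
Theorem~\ref{thm:central} that $\Ric^M \geq 0$, with kernel contained in $dp_g(\cF)$.
The opposite inclusion holds because $\cF$ induces parallel fields. By de Rham's
theorem these fields split off a factor $\R^k$ from the universal cover. As $M$ is
compact, the Ricci curvature of the other factor $M'$ has a positive lower bound,
so $M'$ is compact by the Bonnet--Myers theorem.
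\end{proof}

\begin{rem}
In \cite[Proposition 4.1]{S}, a splitting $M' \times T^k$ is stated for a
{\em finite} Riemannian cover. This isometric statement is not needed for the Main
Theorem, and it can fail. Let $\Lambda \subset \R^2$ be the lattice spanned by
$(1,0)$ and $(\alpha,1)$ with $\alpha$ irrational, give $G = S^3 \times \R^2/\Lambda$
the product metric, and let $M = G/K$ for the circle
$K = \{(e^{2\pi i s}, [s,0]) \mid s \in \R\}$. Then $\cF$ is spanned by
$(0,1) \in \R^2$. A closed integral curve of the induced field would require
$(1,[0,t]) \in K$, hence $(0,t) \in \Lambda$, for some $t \neq 0$, which is
impossible. On a finite Riemannian cover $M' \times S^1$, however, the curves tangent
to the kernel of the Ricci tensor would be circles.
\end{rem}

\end{document}
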